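\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{exam}{Example}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\B{\mathcal B}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}
\newcommand{\Flags}{\mathcal{F}\ell ags}

\begin{document}

\title[Cohomology rings of Hessenberg varieties via residues]{The equivariant cohomology rings of regular nilpotent Hessenberg varieties in Lie type A: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Hess(h)$ be the regular nilpotent Hessenberg variety of a Hessenberg function $h$ on $\{1,\ldots,n\}$. Abe, Harada, Horiguchi, and Masuda proved that its circle-equivariant rational cohomology ring is a quotient of the equivariant cohomology ring of the flag variety, and presented it by $n$ recursively defined relations $f_{h(j),j}$. We give a short, self-contained proof of their theorem. The main observation is that $-tf_{i,j}$ is the coefficient of $z^{-1}$ in a ratio of two products of linear polynomials in $z$. The relations hold because, at each fixed point, the denominator cancels. An elementary induction and a dimension count finish the argument. Regular sequences, the localization theorem, and the Borel presentation are not used.
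\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The purpose of this note is to give a simple and complete proof of the main theorem of \cite{AHHM14}, which is restated below as Theorem~\ref{theo:main}.

Hessenberg varieties \cite{DPS} are subvarieties of the flag variety $\Flags(\C^n)$, and the regular nilpotent ones form a family which includes the Peterson variety and $\Flags(\C^n)$ itself. Tymoczko computed their Betti numbers by means of an affine paving \cite{Ty}. Brion and Carrell related their equivariant cohomology to the coordinate ring of an affine curve \cite{BC}, and Fukukawa, Harada, and Masuda found a presentation in the Peterson case \cite{FHM}. The presentation for an arbitrary Hessenberg function was announced by Abe, Harada, Horiguchi, and Masuda in \cite{AHHM14} and proved in \cite[Sections 4--7]{AHHM19}; see also the survey \cite{HH}. That proof first verifies the relations by a long induction over the fixed points. It then shows that they form a regular sequence, and concludes by a comparison with the flag variety based on the localization theorem. A second approach, due to T.~Abe, Horiguchi, Masuda, Murai, and Sato \cite{AHMMS}, gives the ordinary cohomology ring in every Lie type. It rests on the freeness of ideal arrangements and on Poincar\'e duality algebras.

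Our proof differs from these in two respects. First, a residue formula for the polynomials $f_{i,j}$ (Lemma~\ref{lemm:residue}), which we have not seen in the literature, replaces the induction over fixed points by a cancellation of linear factors. Second, we arrange the final dimension count so that only a \emph{spanning set} of the candidate ring is required, and such a set is found by substituting for one variable at a time (Lemma~\ref{lemm:span}). The freeness of the candidate ring over $\Q[t]$ and the injectivity of the restriction to the fixed points then come out as consequences. The only outside inputs are the Bruhat decomposition and textbook algebraic topology.

Several ingredients are due to others. The spanning set is one of the bases of Enokizono, Horiguchi, Nagaoka, and Tsuchiya \cite{EHNT}. We claim no novelty for the induction along linear factors which produces it: arguments of this type are used in \cite{EHNT} (as we recall, with weights like ours) and in \cite{HHMPT}. Those papers start from the presentation and use regular sequences, whereas here the induction serves to prove the presentation. Concluding by a comparison of ranks and graded dimensions goes back to \cite{FHM, AHHM14}. Finally, the Betti numbers in Proposition~\ref{prop:betti} are known \cite{Ty, ST, Mb} and are also an input to the earlier proofs. We include a derivation so that no result on Hessenberg varieties has to be quoted.

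\section{Background on Hessenberg varieties}\label{sec:background}

This section fixes notation and recalls the Betti numbers. Cohomology has coefficients in $\Q$, and $[n]:=\{1,\ldots,n\}$.

The \textbf{flag variety} $\Flags(\C^n)$ consists of the chains $V_\bullet=(V_1\subset\cdots\subset V_n=\C^n)$ of subspaces with $\dim V_j=j$. A \textbf{Hessenberg function} is a weakly increasing map $h:[n]\to[n]$ with $h(j)\ge j$ for all $j$. Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$, and define $N$ by $Ne_1=0$ and $Ne_a=e_{a-1}$ for $a>1$. The \textbf{regular nilpotent Hessenberg variety} of $h$ is
\[
\Hess(h):=\{V_\bullet\in\Flags(\C^n)\mid NV_j\subseteq V_{h(j)}\text{ for all }j\in[n]\}.
\]
Let $T\subset GL(n,\C)$ be the diagonal torus and let $S\subset T$ consist of the matrices $s=\mathrm{diag}(g,g^2,\ldots,g^n)$ with $g\in\C^*$. Since $s^{-1}Ns=gN$, the group $S$ acts on $\Hess(h)$.

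We identify a permutation $w\in S_n$ with the $T$-fixed flag given by $V_j=\langle e_{w(1)},\ldots,e_{w(j)}\rangle$. The permutations lying in $\Hess(h)$ form the set
\begin{equation}\label{eq:Wh}
W_h:=\{w\in S_n\mid i\le h(j)\text{ whenever }w(i)=w(j)-1\}.
\end{equation}
We also put
\[
P_h(q):=\prod_{j=1}^n\big(1+q+\cdots+q^{h(j)-j}\big).
\]

\begin{prop}[\cite{Ty, ST, Mb}]\label{prop:betti}
The odd cohomology of $\Hess(h)$ vanishes, and
\[
\sum_k \dim H^{2k}(\Hess(h))\,q^k=P_h(q),\qquad |W_h|=P_h(1).
\]
\end{prop}

\begin{proof}
Let $U$ be the group of upper unitriangular matrices. By the Bruhat decomposition, $\Flags(\C^n)$ is the disjoint union of the Schubert cells $Uw$, and the orbit map $U\to Uw$ is a trivial bundle with fiber $\C^{\binom n2-\inv(w)}$, where $\inv(w)$ is the number of inversions. Setting $X_w:=Uw\cap\Hess(h)$, we therefore have
\[
Y_w:=\{u\in U\mid uw\in\Hess(h)\}\cong X_w\times\C^{\binom n2-\inv(w)}.
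\]
As coordinates on $U$ we use the first row $r$ of $u$ and the matrix $M=u^{-1}Nu$. Here $r$ is an arbitrary row with first entry $1$, and $M$ is an arbitrary strictly upper triangular matrix with all $M_{a,a+1}=1$. Indeed, the equation $Nu=uM$ says exactly that the rows of $u$ are $r,rM,\ldots,rM^{n-1}$, and these rows always form a matrix in $U$. In these coordinates $Y_w$ is defined by
\[
M_{w(i),w(j)}=0\quad\text{for all } i>h(j).
\]
If $w\notin W_h$, one of these equations reads $1=0$, so $X_w$ is empty. If $w\in W_h$, then $Y_w$ is an affine space of codimension $\#\{(i,j)\mid i>h(j),\ w(i)<w(j)\}$ in $U$. By the K\"unneth formula, the compactly supported cohomology $H^*_c(X_w)$ is then one-dimensional and lies in degree $2d(w)$, where
\[
d(w):=\#\{(i,j)\mid j<i\le h(j),\ w(i)<w(j)\}.
\]
Adding the pieces $X_w$ in order of increasing $\inv(w)$ filters $\Hess(h)$ by closed subvarieties. All degrees being even, the connecting maps in the long exact sequences for $H^*_c$ vanish. Hence $\Hess(h)$ has no odd cohomology, and its Poincar\'e polynomial is $\sum_{w\in W_h}q^{d(w)}$.

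It remains to show that this sum is $P_h(q)$. Encode $w$ by the word $w^{-1}(1)\cdots w^{-1}(n)$. Condition \eqref{eq:Wh} says that $i\le h(j)$ whenever the letter $i$ directly precedes the letter $j$; call a word with this property admissible. Since $h$ is weakly increasing, deleting the smallest letter preserves admissibility. So each admissible word is built, through admissible words, by inserting $n,n-1,\ldots,1$ in turn. The letter $j$ may be inserted at the front or directly after one of $j+1,\ldots,h(j)$, and nowhere else. As we run through these choices, the number of letters among $j+1,\ldots,h(j)$ to the left of $j$ takes each value $0,1,\ldots,h(j)-j$ once. Since $d(w)$ is the sum of these numbers over $j$, the formula follows.
\end{proof}

\section{Statement of the main theorem}\label{sec:statement}

We now introduce the generators and the relations. Let $E_i$ be the tautological bundle of rank $i$ on $\Flags(\C^n)$, and let $\tau_i\in H^2_S(\Hess(h))$ be the restriction of the $T$-equivariant first Chern class of $E_i/E_{i-1}$. Let $\C_1$ be the representation of $T$ given by the first diagonal entry. Restricting its equivariant first Chern class to $S$ gives a class $t$ with $H^*(BS)=\Q[t]$. The fiber of $E_i/E_{i-1}$ at $w\in W_h$ is spanned by $e_{w(i)}$, so
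\begin{equation}\label{eq:tau}
\tau_i|_w=w(i)\,t .
\end{equation}

Following \cite{AHHM14}, set $p_j:=\sum_{k=1}^j(x_k-kt)$ and define $f_{i,j}\in\Q[x_1,\ldots,x_n,t]$ for $0\le j\le i\le n$ by
\begin{equation}\label{eq:f}
f_{i,0}:=0,\qquad f_{j,j}:=p_j,\qquad f_{i,j}:=f_{i-1,j-1}+(x_j-x_i-t)f_{i-1,j}\quad(i>j\ge1).
\end{equation}
We give each variable degree $1$, corresponding to cohomological degree $2$. Then $f_{i,j}$ is homogeneous of degree $i-j+1$. We write $\check f_{i,j}$ for its value at $t=0$.

\begin{exam}\label{exam:peterson}
For $h=(2,3,3)$ we have $W_h=\{123,132,213,321\}$, and the polynomials $f_{h(j),j}$ are
\[
f_{2,1}=(x_1-x_2-t)p_1,\qquad f_{3,2}=f_{2,1}+(x_2-x_3-t)p_2,\qquad f_{3,3}=p_3 .
\]
\end{exam}

\begin{theo}[Abe--Harada--Horiguchi--Masuda]\label{theo:main}
For every $n\ge 1$ and every Hessenberg function $h:[n]\to[n]$, the assignment $x_i\mapsto\tau_i$, $t\mapsto t$ induces an isomorphism of $\Q[t]$-algebras
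\[
\Q[x_1,\ldots,x_n,t]/I(h)\cong H^*_S(\Hess(h)),\qquad\text{where } I(h):=(f_{h(j),j}\mid 1\le j\le n),
\]
and the restriction map $H^*_T(\Flags(\C^n))\to H^*_S(\Hess(h))$ is surjective.
\end{theo}

By Proposition~\ref{prop:betti}, the Serre spectral sequence of $ES\times_S\Hess(h)\to BS$ is concentrated in even degrees and so degenerates. Thus $H^*_S(\Hess(h))$ lies in even degrees, with
\begin{equation}\label{eq:series}
\sum_k\dim H^{2k}_S(\Hess(h))\,q^k=\frac{P_h(q)}{1-q},
\end{equation}
and its quotient by $t$ is $H^*(\Hess(h))$. The theorem therefore has the following consequence.

\begin{coro}
The ring $H^*(\Hess(h))$ is isomorphic to $\Q[x_1,\ldots,x_n]/(\check f_{h(j),j}\mid 1\le j\le n)$.
\end{coro}

\section{Proof of the main theorem}\label{sec:proof}

We first show that the relations vanish at the points of $W_h$, then find a spanning set for the quotient ring, and finally count dimensions.

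For $0\le j\le i\le n$ consider the rational function
\[
R_{i,j}(z):=\frac{(z-t)\prod_{\ell=1}^i(z-x_\ell-t)}{\prod_{k=1}^j(z-x_k)} .
\]
Using $(z-x_k)^{-1}=z^{-1}+x_kz^{-2}+\cdots$, we expand it as a Laurent series in $z^{-1}$ with coefficients in $\Q[x_1,\ldots,x_n,t]$. We write $\Res$ for the coefficient of $z^{-1}$ in such a series. For a polynomial $G(z)$ we have $\Res G=0$ and $\Res\big(G/(z-x_k)\big)=G(x_k)$.

\begin{lemm}\label{lemm:residue}
For $0\le j\le i\le n$ we have
\begin{equation}\label{eq:residue}
\Res R_{i,j}=-t\,f_{i,j}.
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] $f_{h(j),j}(w(1)t,\ldots,w(n)t,t)=0$ for all $w\in W_h$ and $j\in[n]$;
\item[(b)] $\check f_{i,j}=\sum_{k=1}^jx_k\prod_{\ell=j+1}^i(x_k-x_\ell)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We check \eqref{eq:residue} against the three rules in \eqref{eq:f}. First, $R_{i,0}$ is a polynomial, so $\Res R_{i,0}=0$. Second, $R_{0,0}=z-t$ and $R_{j,j}=R_{j-1,j-1}\cdot(1-tz^{-1}-tx_jz^{-2}-\cdots)$, so induction on $j$ gives
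\[
R_{j,j}=z-(j+1)t-tp_jz^{-1}+O(z^{-2}).
\]
Third, for $i>j\ge1$ we write $z-x_i-t=(z-x_j)+(x_j-x_i-t)$ and obtain
\[
R_{i,j}=(z-x_i-t)R_{i-1,j}=R_{i-1,j-1}+(x_j-x_i-t)R_{i-1,j}.
\]
This proves \eqref{eq:residue}.

(a) Substitute $x_k=w(k)t$ for all $k$ in $R_{h(j),j}$. The factors $z-w(k)t$ $(k\le j)$ of the denominator are distinct, and each occurs in the numerator. Indeed, if $w(k)=1$ it is the factor $z-t$. Otherwise it is $z-w(\ell)t-t$ with $w(\ell)=w(k)-1$, and $\ell\le h(k)\le h(j)$ by \eqref{eq:Wh}. So $R_{h(j),j}$ becomes a polynomial in $z$, and (a) follows from \eqref{eq:residue}.

(b) Put $G(z):=(z-t)\prod_{\ell=j+1}^i(z-x_\ell-t)$. Then
\[
R_{i,j}=G(z)\prod_{k=1}^j\Big(1-\frac t{z-x_k}\Big)\equiv G(z)-t\sum_{k=1}^j\frac{G(z)}{z-x_k}\pmod{t^2}.
\]
Applying $\Res$ and dividing by $-t$ gives $f_{i,j}\equiv\sum_{k=1}^jG(x_k)$ modulo $t$.
\end{proof}

\begin{exam}
For $h=(2,3,3)$ and $w=321$, the function $R_{2,1}$ becomes $(z-t)(z-4t)(z-3t)/(z-3t)$, which is a polynomial. For $w=231\notin W_h$ it becomes $(z-t)(z-3t)(z-4t)/(z-2t)$. This has $\Res=2t^3$, in agreement with the value $f_{2,1}=-2t^2$.
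\end{exam}

Formula (b) already appears in \cite{AHHM14}. We use it to find a spanning set. Put $b_{i,j}:=\prod_{\ell=j+1}^i(x_j-x_\ell)$, so that $b_{j,j}=1$, and let $\B$ be the family of products
\[
b_{i_1,1}\,b_{i_2,2}\cdots b_{i_n,n}\qquad(j\le i_j\le h(j)\text{ for all }j).
\]
Since $\deg b_{i,j}=i-j$, Proposition~\ref{prop:betti} gives
\begin{equation}\label{eq:countB}
\sum_{b\in\B}q^{\deg b}=P_h(q),\qquad|\B|=|W_h|.
\end{equation}
To make the induction work, we allow positive weights in formula (b).

\begin{lemm}\label{lemm:span}
Let $m_1,\ldots,m_n$ be positive integers and put
\[
g_j:=\sum_{k=1}^jm_kx_k\prod_{\ell=j+1}^{h(j)}(x_k-x_\ell)\qquad(1\le j\le n).
\]
Then $\B$ spans $A:=\Q[x_1,\ldots,x_n]/(g_1,\ldots,g_n)$ over $\Q$.
\end{lemm}

\begin{proof}
We use induction on $n$. If $n=1$, then $g_1=m_1x_1$ and $A=\Q$. Let $n>1$. The relation $g_1=0$ says that
\[
(x_1-x_2)(x_1-x_3)\cdots(x_1-x_{h(1)})\,x_1=0\quad\text{in }A.
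\]
Call these linear factors $\lambda_1,\ldots,\lambda_{h(1)}$, in the order written. In the chain of ideals
\[
A=b_{1,1}A\supseteq b_{2,1}A\supseteq\cdots\supseteq b_{h(1),1}A\supseteq0,
\]
the $i$-th successive quotient is generated by $b_{i,1}$ and annihilated by $\lambda_i$. It therefore suffices to show that each $A/(\lambda_i)$ is spanned by the products $b_{i_2,2}\cdots b_{i_n,n}$ with $j\le i_j\le h(j)$.

Passing to $A/(\lambda_i)$ means substituting $x_1=0$, or $x_1=x_s$ for some $2\le s\le h(1)$. This kills $g_1$. In $g_j$ for $j\ge2$ it affects only the first summand,
\[
m_1x_1\prod_{\ell=j+1}^{h(j)}(x_1-x_\ell).
\]
If $x_1=0$, this summand disappears. If $x_1=x_s$, it disappears for $j<s$, because then $j<s\le h(1)\le h(j)$. For $j\ge s$ it merges with the summand $k=s$, changing $m_s$ into $m_s+m_1$. In either case $A/(\lambda_i)$ is a ring of the same form as $A$, in the variables $x_2,\ldots,x_n$, with positive weights and with $h$ restricted to $\{2,\ldots,n\}$. The induction hypothesis applies.
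\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Consider the homomorphisms of graded $\Q[t]$-algebras
\[
\Q[x_1,\ldots,x_n,t]\xrightarrow{\ \varphi\ }H^*_S(\Hess(h))\xrightarrow{\ \rho\ }\bigoplus_{w\in W_h}\Q[t],
\]
where $\varphi(x_i)=\tau_i$ and $\rho$ is the restriction to the points of $W_h$. By \eqref{eq:tau}, the $w$-component of $\rho\varphi$ is the substitution $x_i=w(i)t$. Hence $\rho\varphi$ kills $I(h)$ by Lemma~\ref{lemm:residue}(a).

By Lemma~\ref{lemm:residue}(b) and Lemma~\ref{lemm:span} with all $m_k=1$, the family $\B$ spans $\Q[x_1,\ldots,x_n,t]/I(h)$ modulo $t$. By induction on the degree, it generates this ring as a $\Q[t]$-module. So $\rho\varphi(\B)$ generates the image of $\rho\varphi$. This image has rank $|W_h|$, since the polynomial $\prod_{k\in[n]}\prod_{a\in[n]\setminus\{w(k)\}}(x_k-at)$ is nonzero at $w$ and zero at every other permutation. As $|\B|=|W_h|$, we conclude that
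\begin{equation}\label{eq:independent}
\text{the family $\rho\varphi(\B)$ is linearly independent over $\Q[t]$.}
\end{equation}

In particular $\varphi(\B)$ is linearly independent. By \eqref{eq:countB}, the graded dimension of its $\Q[t]$-span is $P_h(q)/(1-q)$. Comparing with \eqref{eq:series}, we see that $\varphi(\B)$ is a $\Q[t]$-basis of $H^*_S(\Hess(h))$. Now \eqref{eq:independent} shows that $\rho$ is injective, so $\varphi$ itself kills $I(h)$. The induced map
\[
\Q[x_1,\ldots,x_n,t]/I(h)\to H^*_S(\Hess(h))
\]
sends the generating family $\B$ to a basis, and is therefore an isomorphism. Finally, the ring generators $\tau_1,\ldots,\tau_n,t$ are by definition restrictions of classes in $H^*_T(\Flags(\C^n))$, so the restriction map is surjective.
\end{proof}

\begin{rema}\label{rema:chern}
Although the proof does not need it, the function $R_{h(j),j}$ has a geometric meaning. The first coordinate $v_1$ of a vector $v\in\C^n$ and the vector $Nv$ together determine $v$. So over $\Hess(h)$, the map $v\mapsto(v_1,Nv)$ is an $S$-equivariant embedding of vector bundles
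\[
E_j\hookrightarrow\C_1\oplus(E_{h(j)}\otimes\C_1).
\]
Its cokernel $Q_j$ has rank $r=h(j)-j+1$. By the Whitney formula, the substitution $x_i=\tau_i$ turns $R_{h(j),j}$ into $\sum_k(-1)^kc^S_k(Q_j)z^{r-k}$. Up to sign, $tf_{h(j),j}$ is thus the Chern class $c^S_{r+1}(Q_j)$, which vanishes because $Q_j$ has rank $r$.
\end{rema}

\section{Open questions}

We close with two questions suggested by the proof.

\begin{itemize}
\item Presentations of the ordinary cohomology rings are known in other Lie types; see for instance \cite{AHMMS}. Do their relations have equivariant lifts given by a formula like \eqref{eq:residue}, leading to an equally short proof?

\item Lemma~\ref{lemm:span} divides by the weights, and the presentation is false over the integers, as was noted in \cite{AHHM14}. For the Peterson variety an integral presentation was found by Abe and Zeng \cite{AZ}. The bundles $Q_j$ of Remark~\ref{rema:chern} give relations with integer coefficients for every $h$. Which further relations are needed to describe the integral cohomology ring?
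\end{itemize}

\end{document}
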